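\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{\bf Self-similar blow-up of general solutions to a reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the blow-up of compactly supported solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
$$
for $m>1$, $0<p<m$ and $\sigma>\max\{0,2(1-p)/(m-1)\}$. If $m+p<2$, there is no nontrivial solution. If $m+p\geq2$, every minimal solution blows up at the self-similar rate, and \emph{every radial one converges, after rescaling, to a single self-similar profile}. This holds in all dimensions and for all $\sigma$ in the range. We identify the interface selected by the evolution. We deduce that radial solutions blow up everywhere for $\sigma$ small and only at space infinity for $\sigma$ large. When $m+p>2$, symmetry is not needed in dimension one, nor in any dimension if $p<1$ and $\sigma$ is close to its lower bound.
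\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 35B40, 35B44, 35C06, 35K57, 35K65.

\smallskip

\noindent{\bf Keywords and phrases:} weighted reaction, blow-up, asymptotic self-similarity, minimal solutions, intersection comparison, interfaces.

\section{Introduction}

This paper studies how nonnegative solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,\ t>0,
\end{equation}
blow up when the exponents satisfy
\begin{equation}\label{range}
m>1,\qquad 0<p<m,\qquad \sigma>0,\qquad L:=\sigma(m-1)+2(p-1)>0.
\end{equation}
The last condition is automatic for $p\geq1$. For $p<1$ it reads $\sigma>\sigma_c:=2(1-p)/(m-1)$. Initial conditions $u_0$ are always continuous, nonnegative, compactly supported and not identically zero. For $p<1$ the reaction is not Lipschitz and uniqueness fails \cite{dPV90,IMS23}. We therefore work with the \emph{minimal solution}, recalled in Section \ref{sec.min}. For $p\geq1$ it is the usual solution.

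Eq.\ \eqref{eq1} has self-similar solutions
\begin{equation}\label{SSS}
U(x,t)=(T-t)^{-\alpha}f(x(T-t)^{\beta}),\qquad \alpha=\frac{\sigma+2}{L},\quad \beta=\frac{m-p}{L}.
\end{equation}
Their radial profiles were classified by Iagar, Mu\~noz and S\'anchez \cite{IMS22} for $p<1$, following the one-dimensional works \cite{IS20,IS21}, and by Iagar, Latorre and S\'anchez \cite{ILS24} for $1\leq p<m$. Some of these solutions blow up in the whole space and others only at space infinity, according to the size of $\sigma$. For $p<1$ there are two kinds of interface if $m+p>2$, a continuum of interface points if $m+p=2$, and no profile with interface if $m+p<2$. The purpose of this classification is to predict the behavior of general solutions.

Much less is known about the latter. For $\sigma=0$, $N=1$ and $1<p<m$, Galaktionov \cite{G97} proved convergence to a self-similar profile; see also \cite[Chapter 4]{S4}. For $\sigma>0$ and $1<p<m$, finite time blow-up is proved in \cite{ILS24b}. In the same range, Ferreira, Iagar and S\'anchez \cite{FIS26} recently obtained the blow-up rate of radial solutions, an upper bound for their support and a conditional result on the blow-up set. They leave open the determination of the blow-up set and the convergence to self-similar solutions, and they point out that for large $\sigma$ there are too few self-similar solutions for the usual intersection arguments. For $p<1$, the paper \cite{IMS23} proves local existence with the weight $(1+|x|)^\sigma$ when $m+p\geq2$. It leaves open both finite time blow-up and the expected non-existence for $m+p<2$.

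We prove convergence for radial solutions in the whole range where solutions exist.

\medskip

\noindent\textbf{Main results.} Put $\gamma=\alpha/\beta$. We will often use that
$$
(m-1)\gamma-2=\sigma+(p-1)\gamma=1/\beta.
$$
The \emph{pressure} of a function $w\geq0$ is $mw^{m-1}/(m-1)$. If $u$ blows up at time $T$, we set
$$
\rho(t)=\sup\{|x|:u(x,t)>0\},\qquad v(y,s)=(T-t)^{\alpha}u(x,t),
$$
where $y=x(T-t)^{\beta}$ and $s=-\log(T-t)$. Then
\begin{equation}\label{resc}
\partial_sv=\Delta v^m+\beta y\cdot\nabla v-\alpha v+|y|^{\sigma}v^p.
\end{equation}
We write $\xi=|y|$ if $N\geq2$ and $\xi=y$ if $N=1$. In dimension one, radial means even.

\begin{definition}\label{def1}
A \textbf{good profile} is a continuous, nonnegative, nontrivial and compactly supported stationary weak solution $f$ of \eqref{resc}, radial if $N\geq2$. An interface point $\xi_0\neq0$ of $f$ is of \textbf{Type I} if the pressure $P$ of $f$ satisfies $P'(\xi)\to-\beta\xi_0$ as $\xi\to\xi_0$ inside the support.
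\end{definition}

A radial good profile has one of the following behaviors as $\xi\to0$, identified in \cite{IMS22,ILS24} (see Lemma \ref{lem.origin}):
\begin{gather}
f(0)>0,\label{behA}\\
f(\xi)\sim\left[\frac{m-1}{2m(mN-N+2)}\right]^{1/(m-1)}\xi^{2/(m-1)},\label{behB}\\
f(\xi)\sim K\xi^{\gamma},\qquad 0<K<\infty.\label{behC}
\end{gather}
When $m+p=2$ we put, as in \cite{IS21}, $\xi_{max}=(\beta^2/4m)^{1/(\sigma-2)}$. Our first result needs no symmetry.

\begin{theorem}\label{th.rates}
Assume \eqref{range}.
\begin{enumerate}
\item If $m+p<2$, the only nonnegative continuous weak solution to \eqref{eq1} in a strip $\real^N\times(0,T)$ is $u\equiv0$.
\item If $m+p\geq2$, every minimal solution blows up at a finite time $T$. There are $c,C>0$, depending only on $m,p,\sigma,N$, such that for $t$ close to $T$
$$
c\leq(T-t)^{\alpha}\|u(t)\|_{\infty}\leq C,\qquad c\leq(T-t)^{\beta}\rho(t)\leq C.
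$$
\end{enumerate}
\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{th.conv}
Assume \eqref{range} and let $u$ be a minimal solution.
\begin{enumerate}
\item Let $m+p>2$, and suppose that $u_0$ is radial or that $N=1$. Then there is a good profile $f$, with interfaces of Type I, such that
\begin{equation}\label{conv}
\lim_{s\to\infty}\|v(s)-f\|_{\infty}=0,\qquad \lim_{t\to T}(T-t)^{\beta}\rho(t)=\sup\{|y|:f(y)>0\}.
\end{equation}
\item Let $m+p=2$. There is exactly one radial good profile $f$ with interface at $\xi_{max}$, and \eqref{conv} holds with this $f$ for every radial $u_0$.
\end{enumerate}
\end{theorem}

Thus the flatter (Type II) interfaces of \cite{IMS22} never describe a radial minimal solution. In the critical case the evolution selects a single member of the continuum of profiles. The limit profile also controls $u$ in the original variables.

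\begin{theorem}\label{th.sets}
Assume \eqref{range} and $m+p\geq2$. Let $u$ be a radial minimal solution and $f$ its limit profile.
\begin{enumerate}
\item If $f$ satisfies \eqref{behA}, then $(T-t)^{\alpha}u(x,t)\to f(0)$ locally uniformly, so $u$ blows up at every point.
\item If $f$ satisfies \eqref{behC}, then $u$ is bounded on $B_R\times(0,T)$ for every $R$, so it blows up only at space infinity. Moreover, $u(x,T):=\lim_{t\to T}u(x,t)\sim K|x|^{\gamma}$ as $|x|\to\infty$.
\item There are $\sigma_1\geq\sigma_0>\max\{0,\sigma_c\}$, depending only on $m,p,N$, such that all radial minimal solutions are as in Part 1 if $\sigma<\sigma_0$, and as in Part 2 if $\sigma>\sigma_1$.
\end{enumerate}
\end{theorem}

Finally, near the lower bound for $\sigma$ all solutions become radial and share one profile.

\begin{theorem}\label{th.sym}
Let $0<p<1$, $m+p>2$ and $N\geq1$. There is $\sigma_\sharp>\sigma_c$ such that, for each $\sigma\in(\sigma_c,\sigma_\sharp)$, there are $\nu>0$ and a radial good profile $f$, with $f(0)>0$ and a Type I interface, having the following property. Every minimal solution, radial or not, satisfies for some $C$ and all large $s$
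$$
f_{1-Ce^{-\nu s}}\leq v(s)\leq f_{1+Ce^{-\nu s}},\qquad\text{where }f_\lambda(y)=\lambda^{\gamma}f(y/\lambda).
$$
\end{theorem}

Three questions are not addressed here: whether the limit in Theorem \ref{th.conv}, Part 1 depends on $u_0$; the blow-up set in the borderline case \eqref{behB}; and convergence without symmetry for $N\geq2$ and general $\sigma$.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.min} contains the comparison tools and Section \ref{sec.rates} proves Theorem \ref{th.rates}. Section \ref{sec.ode} studies the profile equation, and Section \ref{sec.conv} proves Theorem \ref{th.conv}. Deducing convergence from the number of intersections with stationary solutions goes back to Matano \cite{M78}; see also \cite{Z68,DM10} and, for degenerate diffusion, \cite{G97,LZ22}. Here we count intersections with \emph{generic} solutions of the profile equation, which need not be good profiles. The count is arranged so that it uses only the one-sided comparison available for minimal solutions. Theorems \ref{th.sets} and \ref{th.sym} are proved in Sections \ref{sec.sets} and \ref{sec.sym}.

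\section{Minimal solutions and comparison}\label{sec.min}

In this section $m+p\geq2$. Write $\cL w=w_t-\Delta w^m$. Following \cite{dPV90,IMS23}, let $u_k$ solve
$$
\cL u_k=g_k(x,u_k),\quad u_k(0)=u_0,\qquad g_k(x,w)=\min\{|x|^{\sigma},k\}\min\{w^p,kw\}.
$$
The source is Lipschitz in $w$, so $u_k$ is global, continuous and compactly supported at each time, and it increases with $k$. The minimal solution is $u=\lim u_k$. We let $T$ be the supremum of the times $\tau$ such that $u$ is bounded and supported in a fixed ball on $[0,\tau]$. We use the standard regularity theory \cite{DiB83,V07}: bounded solutions with bounded source are locally equicontinuous, and they are classical, with interior estimates, where they are positive.

For $\lambda>1$ we have $g_k(x,\lambda w)\leq\lambda^mg_k(x,w)$, so $\lambda u_k(x,\lambda^{m-1}t)\geq u_k(x,t)$ by comparison. As in \cite{BC81}, it follows that
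\begin{equation}\label{mono}
t^{1/(m-1)}u\ \text{ is nondecreasing in }t,\qquad \Delta u^m\geq-\frac{u}{(m-1)t}-|x|^{\sigma}u^p.
\end{equation}
For each $x$, the function $u(x,\cdot)$ therefore vanishes up to some time and is positive and $C^1$ afterwards. Together with the monotonicity, this shows that $u_t$ and $\Delta u^m$ are locally integrable for $t>0$. The same holds for $u_k$. We call such functions \emph{strong}.

Let $D$ be a bounded, relatively open subset of $\real^N\times[t',t'']$, with slices $D_t$. Its \emph{parabolic boundary} is its relative boundary together with $D_{t'}\times\{t'\}$. Let $w_1,w_2$ be continuous on $\overline D$, with $\partial_tw_i,\Delta w_i^m\in L^1(D)$ and $w_1\leq w_2$ on the parabolic boundary. For a positive Lipschitz weight $\psi$, smooth in $D$ and with $\Delta\psi\in L^1(D)$,
\begin{equation}\label{kato}
\frac{d}{dt}\int_{D_t}(w_1-w_2)_+\psi\leq\int_{D_t\cap\{w_1>w_2\}}\Big[(\cL w_1-\cL w_2)\psi+(w_1^m-w_2^m)\Delta\psi+(w_1-w_2)\psi_t\Big].
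\end{equation}
To see this, apply Kato's inequality to $(w_1^m-w_2^m-\ep)_+$, which has compact support in $D_t$, and let $\ep\to0$. With $\psi=1$, \eqref{kato} gives the comparison principle in $D$ for Lipschitz sources. On cylinders this principle is classical; there it holds for continuous weak sub- and supersolutions and down to $t=0$.

\begin{lemma}\label{lem.comp}
Let $w$ be strong in $D$.
\begin{enumerate}
\item If $\cL w\geq|x|^\sigma w^p$ and $u\leq w$ on the parabolic boundary, then $u\leq w$ in $D$.
\item Suppose that $m|x|^{\sigma}u^{m+p-2}\leq S(t)$ on $D\cap\{u>0\}$, with $S$ positive and continuous. Then in Part 1 it suffices that the pressure $P$ of $w$ satisfies $P_t\geq(m-1)P\Delta P+|\nabla P|^2+S$ where it is positive.
\item If $\cL w\leq g_k(x,w)$ for some $k$ and $w\leq u$ on the parabolic boundary, then $w\leq u$ in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, compare $u_k\leq u$ with $w$ and let $k\to\infty$. For Part 2 do the same with the Lipschitz source $\min\{g_k(x,w),Sw^{2-m}/m\}$. For Part 3, note that $\cL u\geq g_k(x,u)$.
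\end{proof}

In particular $u$ is the smallest supersolution. Hence minimality is preserved by the scaling
\begin{equation}\label{scal}
u\mapsto\lambda^{-\gamma}u(\lambda x,\lambda^{-1/\beta}t).
\end{equation}
Let $u_0$ be supported in $B_{R_0}$, and let it be radial or $N=1$. If $u(r,t)=0$ for some $r\geq R_0$, then $u(r,\cdot)$ vanishes at earlier times by \eqref{mono}. Comparison with $w=0$ shows that $u(\cdot,t)$ vanishes beyond $r$. Thus
\begin{equation}\label{interval}
\{r\geq R_0:u(r,t)>0\}\ \text{ is empty or is an interval starting at }R_0.
\end{equation}
Put $\Lambda(t)=\max\{\rho(t),\|u(t)\|_\infty^{1/\gamma}\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{lem.local}
There are $\tau_0,C_0>0$ such that, if $\Lambda(t_0)\leq1$, then $T>t_0+\tau_0$ and $\Lambda\leq C_0$ on $[t_0,t_0+\tau_0]$. Consequently $T-t\geq\tau_0\Lambda(t)^{-1/\beta}$ for all $t<T$.
\end{lemma}
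\begin{proof}
In terms of the pressure, \eqref{eq1} reads $P_t=(m-1)P\Delta P+|\nabla P|^2+m|x|^\sigma u^{m+p-2}$. Take $P=(C_1+C_2(t-t_0)-\langle x\rangle)_+$, with $C_1$ large enough to dominate the data. Since $m+p\geq2$, this is a supersolution for $t-t_0\leq1/C_2$ if $C_2$ is large. Compare it with $u_k$. The last claim follows from \eqref{scal}.
\end{proof}

\section{Blow-up rates. Proof of Theorem \ref{th.rates}}\label{sec.rates}

In the next two lemmas $u$ is any nonnegative continuous weak solution in $\real^N\times(0,T)$, and only \eqref{range} is assumed. Since $u$ is a supersolution to the porous medium equation, the Harnack inequality of Aronson and Caffarelli \cite{AC83} gives, for $0<t<t+\tau<T$,
\begin{equation}\label{AC}
\int_{B_R(x)}u(t)\leq C\Big[R^{N+2/(m-1)}\tau^{-1/(m-1)}+\tau^{N/2}u(x,t+\tau)^{1+N(m-1)/2}\Big].
\end{equation}
For $0<\ell\leq|x_0|/2$ define a height and a time by
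$$
h(x_0,\ell)=(|x_0|^{\sigma}\ell^2)^{1/(m-p)},\qquad \theta(x_0,\ell)=\ell^2h^{1-m}=\big(\ell^{2(1-p)}|x_0|^{-\sigma(m-1)}\big)^{1/(m-p)}.
$$
Note that $\theta(x_0,|x_0|/2)=C|x_0|^{-1/\beta}$. We say that $u(t)$ has an \emph{$\ep$-bump} $(x_0,\ell)$ if
$$
\int_{B_\ell(x_0)}u(t)\geq\ep\, h(x_0,\ell)\,\ell^N.
$$

\begin{lemma}\label{lem.bump}
There are $\ep_0>0$ and, for each $\ep>0$, a constant $C_\ep$ with the following property. Let $u(t)$ have an $\ep$-bump $(x_0,\ell)$, and let
$$
|x_1-x_0|\leq2\ell,\qquad |x_1|\geq|x_0|,\qquad \ell\leq\ell_1\leq\min\{2\ell,|x_1|/2\}.
$$
Then $u$ has an $\ep_0$-bump $(x_1,\ell_1)$ at some time in $[t,t+C_\ep\theta(x_0,\ell)]$, provided it exists that long.
\end{lemma}
\begin{proof}
Use \eqref{AC} with $R=5\ell$ and $\tau$ a large multiple of $\theta(x_0,\ell)$. It gives $u(t+\tau)\geq c_\ep h(x_0,\ell)$ on $B_{4\ell}(x_0)$. The function $\Psi(y)=(1-|y|^2)_+^{1/(m-1)}$ satisfies
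$$
\Delta\Psi^m=\frac{2m}{m-1}\Psi\left[\frac{2|y|^2}{(m-1)(1-|y|^2)}-N\right]\geq\Psi-C\chi_{\{\Psi\geq c\}}.
$$
Let $w=a(t)\Psi((x-x_1)/\ell_1)$ with $a'=a^m/\ell_1^2$. Then $\cL w\leq Ca^m\ell_1^{-2}\chi_{\{\Psi\geq c\}}$. Hence $\cL w\leq g_k(x,w)$ for large $k$, as long as $a\leq c_0h(x_1,\ell_1)$ with $c_0$ independent of $\ep$. Starting from $c_\ep h(x_0,\ell)$, the amplitude reaches this value within a time $C_\ep\theta(x_0,\ell)$. Comparison ends the proof.
\end{proof}

\begin{lemma}\label{lem.life}
\begin{enumerate}
\item If $u(t)$ has an $\ep$-bump $(x_0,|x_0|/2)$, then $T-t\leq C_\ep|x_0|^{-1/\beta}$.
\item Let $p<1$, $x_0\neq0$ and $u(x_0,t)>0$. For each $\ell\leq|x_0|/2$, an $\ep_0$-bump $(x_0,\ell)$ appears within a time $C\theta(x_0,\ell)$, if $u$ exists that long. Moreover, $T-t\leq C|x_0|^{-1/\beta}$.
\item If $p\geq1$ and $u(t)$ has an $\ep$-bump $(x_0,\ell)$, then $T-t\leq C_\ep\theta(x_0,\ell)\log(|x_0|/\ell)$.
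\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem.bump} produces successively the bumps $(2^jx_0,2^{j-1}|x_0|)$, in a total time at most $C_\ep|x_0|^{-1/\beta}$. Their masses are at least $c2^{j(N+\gamma)}$, and $\gamma>2/(m-1)$. If $u$ existed at a later time, this would contradict \eqref{AC} at $x=0$. This proves Part 1.

For the other parts, double the radius at the fixed center $x_0$ and then use Part 1. If $p<1$, continuity gives a $1$-bump $(x_0,2^{-j}\ell)$ for large $j$. The doubling times form a geometric series dominated by its last term. If $p\geq1$, $\theta$ is nonincreasing in $\ell$ and there are $O(\log(|x_0|/\ell))$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.rates}, Part 1]
Here $p<1$. Suppose that $u(x_0,t)>0$; we may take $x_0\neq0$. Then $(x_0,\ell)$ is a $1$-bump for all small $\ell$. By Lemma \ref{lem.bump} we can move it outwards by a distance $R$ in $O(R/\ell)$ steps, each lasting $O(\ell^{2(1-p)/(m-p)})$. This exponent exceeds $1$ exactly when $m+p<2$. So $u$ becomes positive at distance at least $R$ in an arbitrarily short time. Lemma \ref{lem.life} gives $T-t\leq CR^{-1/\beta}$ for every $R$, which is absurd.
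\end{proof}

\begin{proof}[Proof of Theorem \ref{th.rates}, Part 2]
Lemmas \ref{lem.local} and \ref{lem.life} give $0<T<\infty$. Take $t_0$ close to $T$ and rescale so that $T-t_0=1$. By \eqref{mono},
\begin{equation}\label{semi}
\Delta u^m\geq-u-|x|^{\sigma}u^p\qquad\text{at }t=t_0.
\end{equation}

\step{Step 1. Upper bound for $u$.} Let $j=0$ if $p<1$ and $j=\sigma/(m+p-2)$ if $p\geq1$. Let $M$ be the maximum of $(1+|x|)^ju(x,t_0)$, attained at $x_0$, and assume $M\geq1$. Put $r=1+|x_0|$ and $H=u(x_0,t_0)\geq r^{-j}$.

We first show that $r\leq C$. For $p<1$, Lemma \ref{lem.life} even gives $\rho(t_0)\leq C$. Let $p\geq1$ and $r\geq3$. We have $r^\sigma H^{p-1}\geq r^{\delta}$, where $\delta=\sigma-j(p-1)>0$. On $B_{r/2}(x_0)$ we have $u\leq2^jH$, hence $\Delta u^m\geq-Cr^\sigma H^p$. Take
$$
\ell=c\min\{r,(H^{m-p}r^{-\sigma})^{1/2}\}
$$
with $c$ small. By the mean value inequality, the average of $u^m$ over $B_\ell(x_0)$ is at least $H^m/2$. So $(x_0,\ell)$ is an $\ep$-bump with a fixed $\ep$. Lemma \ref{lem.life} yields $1\leq C\max\{r^{-1/\beta},r^{-\delta}\}\log r$, and $r\leq C$ follows.

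Now $H\geq cM$ and $u\leq M$. If $M$ is large, \eqref{semi} and the mean value inequality give $\int_{B_1(x_0)}u(t_0)\geq cM$. Fix $x_1$ so far away that a $1$-bump $(x_1,|x_1|/2)$ forces a remaining life span below $1/2$. For $M$ large, \eqref{AC} produces this bump at time $t_0+1/2$, a contradiction. Hence $M\leq C$.

\step{Step 2. Upper bound for $\rho$.} Only $p\geq1$ remains. By Step 1, $u\leq C$ and $m|x|^\sigma u^{m+p-2}\leq S$ on $[t_0,t_0+1/2]$, with $S$ a universal constant. Lemma \ref{lem.comp}, Part 2, with the pressure $(\rho(t_0)+C+(1+S)(t-t_0)-\langle x\rangle)_+$, gives $\rho(t_0+1/2)\leq\rho(t_0)+C$. In the original scale, $\rho(T-\tau/2)\leq\rho(T-\tau)+C\tau^{-\beta}$. Summing over dyadic $\tau$, and using that $\rho$ is nondecreasing, gives the bound.

\step{Step 3. Lower bounds.} By \eqref{semi} and the maximum principle in $B_\rho$,
\begin{equation}\label{ell}
\|u(t_0)\|_\infty^m\leq\rho^2\big(\|u(t_0)\|_\infty+\rho^\sigma\|u(t_0)\|_\infty^p\big),\qquad\rho=\rho(t_0).
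\end{equation}
If $\rho(t_0)$ were small, then $\Lambda(t_0)$ would be small, against Lemma \ref{lem.local}. So $\rho(t_0)\geq c$.

Let $p<1$. We also have $\rho(t_0-1)\geq c$, so Lemma \ref{lem.life} gives a bump of fixed size before $t_0$. Then $\|u(t_0)\|_\infty\geq c$ by \eqref{mono}. Let $p\geq1$. For suitable constants $C,C'$ and small $\ep$, the pressure
$$
\ep e^{C'(t-t_0)}(C+t-t_0-\langle x\rangle)_+
$$
is a supersolution on $[t_0,t_0+2]$. Since $T-t_0=1$, it cannot lie above the pressure of $u(t_0)$. As $\rho(t_0)$ is bounded, we get $\|u(t_0)\|_\infty\geq c$ again.
\end{proof}

\section{The profile equation. Local analysis}\label{sec.ode}

From now on $m+p\geq2$. An \emph{orbit} is a positive radial stationary solution $\phi$ of \eqref{resc}, on its maximal interval $(a,b)\subset(0,\infty)$. Let $P$ be its pressure, $F=\phi^m$ and $J=\xi^{N-1}(F'+\beta\xi\phi)$. Then
\begin{equation}\label{FJ}
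F'=\xi^{1-N}J-\beta\xi\phi,\qquad J'=\xi^{N-1}\big[(\alpha+N\beta)\phi-\xi^\sigma\phi^p\big].
\end{equation}
This system has sublinear growth. So at an end point in $(0,\infty)$ we have $\phi\to0$, and $F'$ has a finite limit. The end is \emph{transversal} if this limit is nonzero, and an \emph{interface} otherwise. An orbit is \emph{regular} if $a=0$, $\phi$ is bounded near $0$ and $J(0+)=0$.

If $N=1$, the system is not singular at $\xi=0$. An orbit with $a=0$ then continues across the origin if $\phi(0)>0$. If $\phi(0)=0$, it is regular or has a transversal end at $0$.

A family of orbits is \emph{null} if its Cauchy data at any given point have planar measure zero. This can be checked on any section transversal to the flow.

Put $\eta=\log\xi$, $\phi=\xi^\gamma G(\eta)$ and $W=G^m$. With dots denoting $d/d\eta$,
\begin{equation}\label{Geq}
\ddot W+c_1\dot W+E\dot G+q(G)=0,\qquad E=\beta e^{-\eta/\beta},\quad q(G)=G^p+c_2G^m,
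\end{equation}
where $c_1=2m\gamma+N-2>0$ and $c_2=m\gamma(m\gamma+N-2)>0$.

\subsection{Behavior at the left end}

\begin{lemma}\label{lem.left}
If $b<\infty$, then $\dot G<0$ near $b$. If $a>0$, this end is transversal. If $a=0$, then $\dot G<0$ everywhere, and for $N\geq2$ either $\phi(0+)=\infty$ or $\phi$ is regular. The regular orbits form a null family.
\end{lemma}
\begin{proof}
By \eqref{Geq}, $\ddot W<0$ wherever $\dot G\geq0$. So $G$ has at most one critical point, and $W$ is concave where it increases. This proves the claims on $\dot G$ and on $a>0$.

Let $a=0$ and $N\geq2$. Since $\dot G<0$, we have $\Delta F\geq-\xi^\sigma\phi^p$. Suppose that $F\leq M$ at two points of $(0,1)$, with $M\geq1$, and let $M'\geq M$ be the maximum of $F$ between them. Then $F+M'\xi^2/2N$ is subharmonic there, so $M'\leq2M$. Hence $\phi$ tends to infinity or is bounded near $0$. In the second case $J(0+)$ exists, and it vanishes because $\xi^{1-N}$ is not integrable.

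The divergence of the vector field \eqref{FJ} in $(F,J)$ is negative, so the backward flow does not decrease area. The regular orbits with $F\leq M$ on $(0,\xi_1]$ satisfy $|J|\leq C_M\xi^N$. Their data at $\xi$ thus fill an area that tends to zero with $\xi$. Hence they are null.
\end{proof}

For a regular orbit put $K(\phi)=\lim_{\xi\to0}\xi^{-\gamma}\phi(\xi)\in(0,\infty]$.

\begin{lemma}\label{lem.origin}
A regular orbit satisfies $0<P'\leq C\xi$ near $0$, and one of \eqref{behA}--\eqref{behC}. It is determined by $\phi(0)$ if $\phi(0)>0$, and by $K(\phi)$ if $\phi(0)=0$.
\end{lemma}
\begin{proof}
If $\phi(0)>0$, the integral form of \eqref{FJ} gives $P'\sim\alpha\xi/N$, and uniqueness by contraction. Let $\phi(0)=0$. The function $\kappa=\xi^\sigma\phi^{p-1}=\xi^{1/\beta}G^{p-1}$ is $O(\xi^c)$ for some $c>0$; use the first expression for $p\geq1$ and the second for $p<1$. At a critical point near $0$ we would have $F''=(\alpha-\kappa)\phi>0$. So there is none, and $\phi'>0$. Then $J\leq(\alpha+N\beta)\xi^N\phi/N$, that is, $P'\leq\alpha\xi/N$.

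Thus $X=P/\xi^2$ is bounded and $Y=\dot X/X\in(-2,1/\beta)$. Set $X_*=1/(2(mN-N+2))$ and $c_3=(m-1)(N+2)+4$. The equation becomes
\begin{equation}\label{osc}
(m-1)\ddot X+(c_3+Y+\beta/X)\dot X+X/X_*-1+(m-1)\kappa=0.
\end{equation}
The energy $(m-1)\dot X^2/2+(X-X_*)^2/2X_*$ is bounded, the damping is at least $2$, and $\kappa$ is integrable at $\eta=-\infty$. Hence $\dot X$ is square integrable there and the energy converges. As $\ddot X$ is bounded, $\dot X\to0$ and $X$ converges. By \eqref{osc}, the limit is $X_*$ or $0$.

The limit $X_*$ is \eqref{behB}. The difference of two such solutions solves a linear equation whose coefficients tend to those of a damped oscillator. A solution of it that is bounded at $-\infty$ vanishes, which gives uniqueness.

Let $X\to0$. The bounded function $Z=1-\beta Y$ satisfies
\begin{equation}\label{Zeq}
\frac{m-1}{\beta}\dot Z=-\frac ZX+mY^2+c_3Y+\frac1{X_*}+(m-1)\frac\kappa X.
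\end{equation}
Variation of constants from $-\infty$ gives $|Z(\eta)|\leq C\sup_{(-\infty,\eta]}(X+\kappa)$. Hence $Z\to0$, so $X$ decays exponentially, and so does $Z$. Since $(\log X)^{\cdot}=(1-Z)/\beta$, we get \eqref{behC}. In particular $Z=O(X)$, and $\kappa/X$ is a constant multiple of $G^{p-m}$.

Take two such orbits with the same $K$, and let $d=\log(X_2/X_1)$, so that $d(-\infty)=0$. Subtracting the two copies of \eqref{Zeq} gives, in the same way,
$$
\beta|\dot d(\eta)|=|Z_2-Z_1|\leq Ce^{\eta/\beta}\sup_{(-\infty,\eta]}|d|.
$$
Therefore $d\equiv0$.
\end{proof}

\subsection{Behavior at an interface}

\begin{lemma}\label{lem.int}
Fix $b>0$. The orbits with an interface at $b$ form a null family. If $m+p>2$, each of them satisfies $P'(b-)=-\beta b$ or $P'(b-)=0$, and at most one is of the first kind. If $m+p=2$, they exist only if $b\leq\xi_{max}$.
\end{lemma}
\begin{proof}
Near $b$ use $G$ as the independent variable, and let $H=-\dot W>0$. Then $\eta_G=-mG^{m-1}/H$, and \eqref{Geq} gives
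\begin{equation}\label{Hint}
H=c_1G^m+\int_0^GE\,dG+\int_0^Gq\,\eta_G\,dG.
\end{equation}
In particular $H\leq CG$ and $\int_0^Gq|\eta_G|\,dG\leq CG$. Also $P'(b-)=-b^{1+1/\beta}\lim H/G$ whenever this limit exists.

\step{Step 1. Two classes of orbits.} Let $\mu=(m+p)/2\geq1$ and $V=H/(\sqrt m\,G^\mu)$. Then
$$
GV_G=\frac{E+mc_1G^{m-1}}{\sqrt m}\,G^{1-\mu}-\frac{1+c_2G^{m-p}}{V}-\mu V.
$$
As $G\to0$, the first term on the right tends to $e=\infty$ if $\mu>1$, and to $e=\beta b^{-1/\beta}/\sqrt m$ if $\mu=1$. Each level $l$ with $1/l+\mu l\neq e$ is eventually crossed in one direction only. So $V$ has a limit $V_0\in[0,\infty]$. If $V_0$ is finite and positive, then $1/V_0+\mu V_0=e$.

For $\mu=1$, $V$ is bounded, and it cannot tend to zero, since then $GV_G\to-\infty$. Hence $e\geq2$, which means $b\leq\xi_{max}$.

For $\mu>1$ we have $V_0\in\{0,\infty\}$, and $V_0=0$ gives $P'(b-)=0$. If $V_0=\infty$, then $q\eta_G=O(G^{\mu-1})$, so the last integral in \eqref{Hint} is $o(G)$. If $p\geq1$, this integral is always $o(G)$, because it is at most $q(G)(\log b-\eta)$ in absolute value. In both situations $H\sim\beta b^{-1/\beta}G$, so $V_0=\infty$ and $P'(b-)=-\beta b$.

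Call the orbit \emph{steep} if $V_0>1$ and \emph{flat} otherwise. Flat orbits occur only for $p<1$. For two orbits with interface at $b$ let $d(G)=\eta_2(G)-\eta_1(G)$, so that $d(0)=0$. By \eqref{Hint},
\begin{equation}\label{diff}
V_1V_2G^{p+1}d_G=H_2-H_1=\int_0^G(q\,d_G-k\,d)\,dG,
\end{equation}
where $0<k\leq C$ as long as $\eta_i\geq\log b-1$.

\step{Step 2. There is at most one steep orbit.} Let $j=(m-p)/2$. For two steep orbits, $M=\sup_{(0,G_1)}G^{1-j}|d_G|$ is finite, and \eqref{diff} gives
$$
V_1V_2G^{1-j}|d_G|\leq M\big(CG^{1-p}+(1+o(1))/\mu\big).
$$
Moreover $G^{1-p}/(V_1V_2)\to0$. This is clear for $p<1$, and for $p\geq1$ the quotient is $O(G^{m-1})$. Since $\lim V_1V_2>1$, we get $M=0$ for small $G_1$.

\step{Step 3. The flat orbits are null.} Summing $\int_{G/2}^G|\eta_G|\,dG\leq CG^{1-p}$ over dyadic intervals gives $\log b-\eta=O(G^{1-p})$. Fix $0<j<1-p$ and $1<A<1/(p+j)$. Let $\mathcal F_n$ be the family of orbits with interface at $b$ such that $V^2\leq A$ and $\eta\geq\log b-1$ for $0<G\leq1/n$. Every flat orbit lies in $\mathcal F_n$ for all large $n$.

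Suppose that two different members of $\mathcal F_n$ satisfy $d(1/n)=0$. Then $|d|/G^j$ has a positive maximum at some $G\in(0,1/n)$, and we may assume that $d>0$ there. At this point $Gd_G=jd$. Integrating by parts in \eqref{diff} and using the maximality, we find
$$
V_1V_2\,j\,G^pd=qd-\int_0^G(q'+k)d\,dG\geq G^pd\left(\frac{j}{p+j}-CG^{1-p}\right).
$$
This contradicts $V_1V_2\leq A$ if $n$ is large. Hence, on the section $\{G=1/n\}$ with coordinates $(\eta,H)$, the family $\mathcal F_n$ is a Borel graph over $\eta$. So it is null.
\end{proof}

The first part of the next proof uses the parabolic cylinder of \cite[Lemma 4.3]{IMS22}.

\begin{lemma}\label{lem.crit}
Let $m+p=2$. For each $b$ there is at most one regular orbit with interface at $b$. It satisfies $P'>-\beta\xi/2$ on $(0,b)$.
\end{lemma}
\begin{proof}
Here $\sigma>2$, and the equation reads
$$
(m-1)P(\Delta P-\alpha)+Q=0,\qquad Q=P'^2+\beta\xi P'+m\xi^\sigma.
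$$
Near $0$, both $Q$ and $2P'+\beta\xi$ are positive. Consider the first point of $(0,b)$ where one of them vanishes. We have $4Q=(2P'+\beta\xi)^2+4m\xi^\sigma-\beta^2\xi^2$ and $\xi<\xi_{max}$. Hence at this point $2P'+\beta\xi>0$, $Q=0$ and $P'<0$. It follows that $P''\geq\alpha$ and $m\xi^\sigma\geq\beta\xi|P'|/2$. Therefore
$$
Q'=(2P'+\beta\xi)P''+\beta P'+\sigma m\xi^{\sigma-1}>0,
$$
which is impossible at a first zero. So both quantities stay positive.

For two such orbits, $d=P_2-P_1$ vanishes at $b$ and solves
$$
(m-1)P_2\Delta d+(P_1'+P_2'+\beta\xi)d'=(Q_1/P_1)\,d.
$$
It has no positive maximum in $(0,b)$. If $d(0)>0$, then $P_2(0)>0$ and $d'(0+)=0$, and the equation shows that $d$ increases near $0$. Hence $d\leq0$, and by symmetry $d=0$.
\end{proof}

A good profile has no transversal end. By Lemma \ref{lem.left}, its positivity set on a half-line is therefore empty or of the form $(0,b)$, with $\dot G<0$ there. The associated solution \eqref{SSS} thus satisfies $U_t\geq0$. If its interfaces are of Type I, it can also be used as a lower barrier.

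\begin{lemma}\label{lem.below}
Let $m+p>2$, and let $U$ be as in \eqref{SSS} (with any blow-up time), where $f$ is a good profile with Type I interfaces. If $f(0)=0$, assume that $\overline D$ avoids $x=0$. If $U\leq u$ on the parabolic boundary of $D$, then $U\leq u$ in $D$.
\end{lemma}
\begin{proof}
For $0<\lambda<1$, the function $w=U(x,t'+\lambda(t-t'))\leq U$ satisfies $\cL w=|x|^\sigma w^p-(1-\lambda)U_t$. Near an interface $U_t$ is comparable to $U^{2-m}$, which is much larger than $U^p$. So $\cL w\leq0$ there. In the rest of its support in $D$, $w$ is bounded below. Hence $\cL w\leq g_k(x,w)$ for large $k$. Apply Lemma \ref{lem.comp} and let $\lambda\to1$.
\end{proof}

\section{Convergence. Proof of Theorem \ref{th.conv}}\label{sec.conv}

In this section $u_0$ is radial or $N=1$. Let $\zeta(s)=\sup\{\xi>0:v(\xi,s)>0\}$, with $\zeta=0$ if the set is empty. For $N=1$, all that is said about the positive half-line applies to the negative one by reflection.

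\subsection{Counting intersections}

We compare $v$ with a stationary solution $\phi$, positive on a maximal interval $I$ and extended by zero beyond its transversal ends and interfaces. Put $z=v-\phi$. Three choices are allowed.
\begin{itemize}
\item[(a)] $\phi$ is an orbit that is not regular, continued across the origin if $N=1$ and $\phi(0)>0$.
\item[(b)] $\phi$ is a good profile with $\phi(0)>0$.
\item[(c)] $\phi$ is a regular orbit with $\phi(0)=0$, and $z\neq0$ on the curve $\xi=e^{-\beta s}$ for $s\geq s_1$. In this case we only consider the region $\xi\geq e^{-\beta s}$.
\end{itemize}
We take $s_1$ so large that the interfaces of $\phi$ lie outside $|\xi|\leq\max\{R_0,1\}e^{-\beta s_1}$, so that \eqref{interval} applies to them.

Let $\cP$ be the set of points $(\xi,s)$ where $z>0$, together with all points lying at or beyond a transversal end of $\phi$. Let $n(s)$ be the number of components of the slice $\cP_s$. In the next lemma, \emph{joined} means joined by a path in $\cP\cap\{s'\leq s\leq s''\}$.

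\begin{lemma}\label{lem.count}
Let $s_1\leq s'<s''$. Every component of $\cP_{s''}$ is joined to $\cP_{s'}$, and no two components of $\cP_{s''}$ are joined to each other. Hence $n(s'')\leq n(s')$. If $n(s')<\infty$, the inequality is strict in either of two cases: some component of $\cP_{s'}$ is not joined to $\cP_{s''}$, or two of them are joined to the same component of $\cP_{s''}$.
\end{lemma}
\begin{proof}
Let $U$ be the function \eqref{SSS} with profile $\phi$. It is a strong solution in $I$ and across interfaces, since $G$ is monotone and the flux vanishes there.

\step{Step 1. No component is born.} Points at or beyond a transversal end are joined to $\cP_{s'}$ by a vertical segment. Remove them, and let $\Omega$ be a component of what remains of $\{z>0\}$ in the strip $s'\leq s\leq s''$. We are done if $\Omega$ meets $\{s=s'\}$, or reaches a transversal end at a point where $z>0$, or meets the curve in (c). Otherwise $\Omega$ is bounded, stays away from the origin if $\phi$ is infinite there, and has $z=0$ on its parabolic boundary. Lemma \ref{lem.comp}, Part 1 gives $z\leq0$ in $\Omega$, a contradiction.

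\step{Step 2. No component splits.} Suppose that a path $\Gamma$ joins two components of $\cP_{s''}$. Choose $(\xi_*,s'')\notin\cP$ between them. Let $D$ be the component of this point in the strip minus $\Gamma$. Close $\Gamma$ by an arc above $s=s''$; the resulting curve winds once around $(\xi_*,s'')$. Hence $D$ is bounded, does not meet $\{s=s'\}$ and has its relative boundary in $\Gamma$, where $z\geq0$.

We have $z>0$ at every point of $\overline D$ lying at or beyond an interface of $\phi$. Indeed, moving outwards horizontally from such a point we meet $\Gamma$, where $v>0$, and \eqref{interval} applies. So on the closure of $D'=D\cap\{z<0\}$ the function $\phi$ is bounded, and it is bounded below except near transversal ends.

Apply \eqref{kato} in $D'$ with $w_1=U$ and $w_2=u$. There
$$
\cL U-\cL u\leq|x|^\sigma U^{p-m}(U^m-u^m).
$$
Take a weight $\psi=\psi(\xi)$ with values in $[1,2]$, equal to $2-d^{1+p/2m}$ at small distance $d$ from a transversal end and smooth elsewhere. Near such an end $U^{p-m}=O(d^{p/m-1})$, while $\Delta\psi\leq-cd^{p/2m-1}$. The right-hand side of \eqref{kato} is therefore at most $C\int(U-u)_+\psi$. By Gronwall's lemma $D'$ is empty.

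Thus $z\geq0$ in $D$, $\xi_*\in I$ and $z(\xi_*,s'')=0$. The equation for $z$ is locally uniformly parabolic in $D\cap\{\xi\in I\}$. Let $s<s''$ be close to $s''$. By the strong maximum principle, $z(\cdot,s)$ vanishes to the right of $\xi_*$ for as long as we stay in this set. We cannot leave the set at a point where $z>0$, so we leave it at a transversal end. There $v^m=\phi^m$ vanishes with nonzero slope. This is impossible for almost every $s$, since $u$ is strong and so $v^m(\cdot,s)\geq0$ is $C^1$ there.

Consequently each component of $\cP_{s'}$ is joined to at most one component of $\cP_{s''}$, and all of the latter arise in this way. The statements on $n$ follow.
\end{proof}

Fix a sequence $\Sigma$ of times tending to infinity at which $v^m$ is $C^1$ in $\xi$ (away from the origin if $N\geq2$).

\begin{lemma}\label{lem.finite}
Let $s_1\in\Sigma$. Suppose that no interface of $\phi$ is an end point of the support of $v(s_1)$. In case (b) with $N\geq2$, suppose also that $z(0,s_1)\neq0$. Then $n(s_1)<\infty$.
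\end{lemma}
\begin{proof}
The zeros of $z(\cdot,s_1)$ in $I$ do not accumulate at the ends of the region considered. At a transversal end, either $v>0$ or $v^m=o(\phi^m)$. At an interface, $v$ is either positive or identically zero nearby. The other cases are clear.

So the zeros in $I$ lie in finitely many compact intervals on which $v,\phi>0$, with $z\neq0$ at their end points. For $s$ near $s_1$, the function $w=v^m-\phi^m$ solves on each of them an equation $w_s=a_2w_{\xi\xi}+a_1w_\xi+a_0w$. The coefficient $a_0$ is bounded, $a_1$ is Lipschitz, and $a_2>0$ is $C^{2,1}$. By Angenent's theorem \cite{A88}, a solution of such an equation that does not vanish on the lateral boundary has finitely many zeros at each later time. Beyond an interface, \eqref{interval} allows at most one further component.
\end{proof}

\subsection{All limits are good profiles}

By Theorem \ref{th.rates} and equicontinuity, $\{v(s)\}$ is precompact in the uniform norm as $s\to\infty$. Its $\omega$-limit set $\omega(u)$ is compact and connected, and does not contain $0$.

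\begin{proposition}\label{prop.stat}
Every $f\in\omega(u)$ is a good profile. If $v(s_n)\to f$, then $v(s_n+s)\to f$ uniformly for bounded $s$.
\end{proposition}
\begin{proof}
Along a subsequence, $v(s_n+s)$ converges locally uniformly in $s$ to a solution $w$ of \eqref{resc}. It suffices to show that $w_s=0$ wherever $w>0$ and $\xi\neq0$. Suppose that this fails at $(\xi_1,s_0)$. Let $\phi_0$ be the orbit with the same value and slope as $w(\cdot,s_0)$ at $\xi_1$. At that point, subtracting the equations gives
$$
w_s=mw^{m-1}(w-\phi_0)_{\xi\xi}\neq0.
$$
Let $\iota$ be the sign of $w_s$. There is then a small rectangle centered at $(\xi_1,s_0)$ such that $w-\phi_0$ has sign $\iota$ on its top and lateral sides, and sign $-\iota$ at the midpoint of its bottom.

These are strict inequalities on compact sets. They hold also for $v(\cdot,s_n+\cdot)-\phi$, for all large $n$ and all orbits $\phi$ with data near those of $\phi_0$. By Lemmas \ref{lem.left} and \ref{lem.int}, we can choose such a $\phi$ that is not regular and has no interface at an end point of the support of $v(s)$, for any $s\in\Sigma$. Then $n(s_1)<\infty$ for a large $s_1\in\Sigma$.

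Each translated rectangle makes $n$ drop. If $\iota>0$, the two bottom corners lie in different components, which are both joined to the top. If $\iota<0$, the component of the bottom midpoint is trapped in the rectangle and is not joined to the top level. Infinitely many drops contradict Lemma \ref{lem.count}.
\end{proof}

\subsection{Selection of the interface}

For $f\in\omega(u)$, let $(0,b(f))$ be its positivity set on the positive half-line. When $N=1$, $b(f)=0$ is possible.

\begin{lemma}\label{lem.select}
If $v(s_n)\to f$, then $\zeta(s_n)\to b(f)$. If $m+p>2$ and $b(f)>0$, the interface is of Type I. If $m+p=2$ and $u_0$ is radial, then $b(f)=\xi_{max}$.
\end{lemma}
\begin{proof}
Let $b=b(f)$ and let $P$ be the pressure of $f$. Clearly $\liminf\zeta(s_n)\geq b$. Let $\xi_1,A,S>0$ satisfy
\begin{equation}\label{cond}
A^2-\beta\xi_1A+S<0.
\end{equation}
Assume that, for every $\tau$ and all large $n$, we have $m\xi^\sigma v^{m+p-2}\leq S$ on the set where $v>0$, $\xi\geq\xi_1$ and $s_n-\tau\leq s\leq s_n$. We claim that
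\begin{equation}\label{recede}
\limsup\zeta(s_n)\leq\xi_1+P(\xi_1)/A.
\end{equation}
In the variables of \eqref{resc}, the condition of Lemma \ref{lem.comp}, Part 2 is
$$
\bar P_s\geq(m-1)\bar P\Delta\bar P+|\nabla\bar P|^2+\beta y\cdot\nabla\bar P-(m-1)\alpha\bar P+S.
$$
It holds for $\bar P=A(R(s)-\xi)_+$ in $\xi\geq\xi_1$, if $AR'$ is the negative constant in \eqref{cond}. Choose $R(s_n)=\xi_1+(P(\xi_1)+\ep)/A$. Then choose $\tau$ so large that $\bar P$ dominates the pressure of $v$ at $s_n-\tau$. For large $n$ it also dominates it on $\xi=\xi_1$, by Proposition \ref{prop.stat}. Comparison proves \eqref{recede}.

Let $m+p>2$. We may take $A=\beta\xi_1/2$ and $S=A^2/2$, with any $\xi_1$ close to $b$, because $f$ is small beyond $\xi_1$. Letting $\xi_1\to b$ gives $\zeta(s_n)\to b$. If $b>0$, \eqref{recede} also gives $P(\xi_1)\geq\beta\xi_1(b-\xi_1)/2$. By Lemma \ref{lem.int} the interface is of Type I.

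Let $m+p=2$, so that $p<1$. For any $\delta,\tau>0$ we have $\zeta\leq b+\delta$ on $[s_n-\tau,s_n]$ when $n$ is large. Otherwise Lemma \ref{lem.life}, Part 2 would produce, shortly afterwards, a bump of fixed size outside the support of $f$. This contradicts Proposition \ref{prop.stat}. In particular $\zeta(s_n)\to b$.

In the radial case $0<b\leq\xi_{max}$. If $b<\xi_{max}$, there is $A>\beta b/2$ with $A^2-\beta bA+mb^\sigma<0$. Then \eqref{cond} holds with $S=m(b+\delta)^\sigma$, for $\delta$ small and $\xi_1$ close to $b$. By \eqref{recede}, $P(\xi_1)\geq A(b-\xi_1)$. This contradicts Lemma \ref{lem.crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.conv}]
Part 2 follows from Proposition \ref{prop.stat} and Lemmas \ref{lem.select} and \ref{lem.crit}.

Let $m+p>2$. By Lemma \ref{lem.int}, an element of $\omega(u)$ is determined on each half-line by its interface point. So it suffices to prove that $\zeta(s)$ converges. Suppose that it does not. By Lemma \ref{lem.select} and a diagonal argument, $f\mapsto b(f)$ is continuous on the connected set $\omega(u)$. Hence every $b$ strictly between $\liminf\zeta$ and $\limsup\zeta$ is the interface point of some $f_b\in\omega(u)$.

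\step{Step 1. Choice of $b$.} Discard the countably many values $\zeta(s)$, $s\in\Sigma$. Suppose first that $f_b(0)>0$ for uncountably many $b$. Different $b$ give different values $f_b(0)$ if $N\geq2$, and different left interfaces if $N=1$. So for one of them $\phi=f_b$ is as in case (b) and satisfies the hypotheses of Lemma \ref{lem.finite}.

Otherwise $f_b(0)=0$ for uncountably many $b$. By Lemma \ref{lem.origin} the numbers $K(f_b)\in(0,\infty]$ are then distinct. At $|x|=1$ (at $x=1$ if $N=1$), the self-similar solution with profile $f_b$ tends to $K(f_b)$ as $t\to T$. By \eqref{mono}, $u$ also has a limit there, in $[0,\infty]$. We choose $b$ so that these two limits differ. Then $\phi=f_b$ is as in case (c) for large $s_1$.

In both cases $n(s_1)<\infty$ for some large $s_1\in\Sigma$.

\step{Step 2. Each retreat of the interface lowers $n$.} There are infinitely many disjoint intervals $[s',s'']$ with $\zeta(s')>b>\zeta(s'')$. We claim that the component of $\cP_{s'}$ containing $b$ is not joined to $\cP_{s''}$. If it were, a path $\Gamma\subset\{z>0\}$ would run from $(b,s')$ to the level $s''$. Let $D$ be the part of the strip lying to the right of $\Gamma$, cut off at a large $\xi$. Its bottom lies in $\{\xi>b\}$, where $\phi=0$. So $v\geq\phi$ on its parabolic boundary, and Lemma \ref{lem.below} gives $v\geq\phi$ in $D$. But $D$ contains the segment $(\zeta(s''),b)\times\{s''\}$, on which $v=0<\phi$.

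Hence $n$ drops infinitely often, which is impossible. So $\zeta(s)$ converges, and the theorem follows.
\end{proof}

\section{Blow-up sets. Proof of Theorem \ref{th.sets}}\label{sec.sets}

Part 1 is immediate from \eqref{conv}.

For Part 2, recall that $\xi^{-\gamma}f(\xi)$ increases to $K$ as $\xi$ decreases to $0$. Fix $0<\ep<K$. With $M$ and $\xi_1$ to be chosen, let
$$
w=\varrho^\gamma\big(K+2\ep-M\varrho^{1/\beta}(T-t)\big),\qquad\varrho=(|x|^2+\xi_1^2)^{1/2},
$$
in the region $|x|\leq\xi_1(T-t)^{-\beta}$, $0<T-t\leq1$. If $M(2\xi_1)^{1/\beta}\leq\ep$, then in this region
$$
w\geq(K+\ep)\varrho^\gamma,\qquad w_t=M\varrho^{m\gamma-2},\qquad \Delta w^m+|x|^\sigma w^p\leq C\varrho^{m\gamma-2},
$$
with $C$ independent of $M$ and $\xi_1$. Take $M=C$ and then $\xi_1$ small. Now $w$ is a supersolution.

From some time $t_0$ on we have $v\leq f+\ep\xi_1^\gamma$. Rescale by \eqref{scal} so that $T-t_0=1$; this changes $v$ only by a shift in $s$. Then $u\leq w$ on the parabolic boundary of the region, hence inside. So $u$ is locally bounded up to $T$. The limit $u(x,T)$ exists by \eqref{mono}, and $\limsup_{|x|\to\infty}|x|^{-\gamma}u(x,T)\leq K+2\ep$.

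Conversely, fix $\xi>0$. For large $|x|$ choose $t$ with $|x|(T-t)^\beta=\xi$. By \eqref{mono},
$$
|x|^{-\gamma}u(x,T)\geq(t/T)^{1/(m-1)}\xi^{-\gamma}v(\xi,s)\to\xi^{-\gamma}f(\xi)\qquad\text{as }|x|\to\infty.
$$
Letting $\xi\to0$ and $\ep\to0$ proves Part 2.

For Part 3 we use the classification of profiles. For $\sigma$ large, all radial good profiles satisfy \eqref{behC}. This is \cite[Theorem 1.4]{IMS22} for $p<1$ and \cite[Theorem 1.3]{ILS24} for $p\geq1$. The latter theorem also states that all of them satisfy \eqref{behA} when $p\geq1$ and $\sigma$ is small. For $p<1$ and $\sigma$ close to $\sigma_c$, the limit profile satisfies \eqref{behA} by \eqref{unif} below, whose proof requires only $m+p\geq2$. \qed

\section{Solutions without symmetry for $\sigma$ small. Proof of Theorem \ref{th.sym}}\label{sec.sym}

We trap $u$ between two time translates of a radial self-similar solution and show that the gap contracts. The gain comes from an interior Harnack inequality and is carried to the interface by a barrier, in the spirit of Caffarelli \cite{C87}. The loss comes from the different blow-up times of the translates. It is of order $1/\beta$, and $\beta\to\infty$ as $\sigma\to\sigma_c$.

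In this section constants do not depend on $\sigma\in(\sigma_c,\sigma_c+1)$. This is also true of the constants in Lemmas \ref{lem.local} and \ref{lem.bump}, and in the first assertion of Lemma \ref{lem.life}, Part 2.

\step{Step 1. Uniform bounds.} Take $t_1$ close to $T$ and rescale so that $\rho(t_1)=1$. The rescaled $t_1$ is large, so \eqref{semi} and \eqref{ell} hold, and $\Lambda(t_1)\leq C$. We can iterate Lemma \ref{lem.local}. Given $\tau$, if $\beta$ is large, then $u$ exists on $[t_1,t_1+\tau]$ and $\Lambda\leq C(\tau)$ there. Also $u(t_1)$ is positive at a point with $1/2\leq|x|\leq1$. By Lemma \ref{lem.life} and \eqref{AC}, for large $\beta$ there is thus a time $t_2$ with
\begin{equation}\label{trap}
1\leq t_2-t_1\leq C,\qquad u(t_2)\geq c\ \text{ on }B_2,\qquad\Lambda(t_2)\leq C.
\end{equation}

\step{Step 2. The profile.} Let $f$ be the limit profile of some radial solution, and let $\xi_0$ be its interface point. Put
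$$
\Phi(r)=\xi_0^{-\gamma}f(\xi_0r),\qquad U_\varrho(x)=\varrho^\gamma\Phi(|x|/\varrho).
$$
Then $U_\varrho$ increases with $\varrho$. The function $U_{\varrho(t)}$ solves \eqref{eq1} when
\begin{equation}\label{radius}
\varrho'=c_\sigma\varrho^{1+1/\beta},\qquad c_\sigma=\beta\xi_0^{-1/\beta}.
\end{equation}
Apply \eqref{trap} to that radial solution, let $t_1\to T$ and use \eqref{conv}. We obtain
\begin{equation}\label{unif}
c\,\chi_{[0,c]}\leq\Phi\leq C,\qquad c\leq c_\sigma\leq C.
\end{equation}

Now let $m+p>2$. Let $\Pi$ be the pressure of $\Phi$ and $j=(m+p-2)/(m-1)>0$. Integrating the equation from $r$ to $1$, as in \eqref{FJ}, gives
$$
|\Pi'+c_\sigma r|\leq C(1-r)\Phi^{p-1},
$$
as long as $r\geq1/2$ and $\Phi$ decreases on $(r,1)$. The right-hand side is $O((1-r)^j)$ as long as $-\Pi'\in[c_\sigma/2,2c_\sigma]$ on $(r,1)$. Since $\Pi'(1-)=-c_\sigma$, a continuity argument shows that these bounds hold on an interval of uniform length.

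So for small $d$, and $\varrho$ in a fixed compact subset of $(0,\infty)$, the solution $U=U_{\varrho(t)}$ satisfies
\begin{equation}\label{layer}
U_t\geq cU/d,\qquad U_t\geq cd^{-j}|x|^\sigma U^p\qquad\text{for }1-4d\leq|x|/\varrho<1.
\end{equation}
Moreover, $r^{-\gamma}\Phi$ is decreasing. Hence $\Phi\geq c_d$ on $[0,1-d/4]$, and interior estimates hold uniformly on $[0,1-d/2]$.

By \eqref{trap} and \eqref{unif}, every minimal solution satisfies at some time
\begin{equation}\label{sand}
U_{\varrho_-}\leq u\leq U_{\varrho_+},\qquad\delta:=\log(\varrho_+/\varrho_-)\leq\delta_0,
\end{equation}
with a uniform $\delta_0$. Let $\varrho_\pm(t)$ evolve by \eqref{radius} and write $U_\pm=U_{\varrho_\pm(t)}$. Then $U_-\leq u\leq U_+$ persists, by Lemmas \ref{lem.comp} and \ref{lem.below}. Normalize so that \eqref{sand} holds at $t=0$ with $\varrho_-=1$. For large $\beta$, \eqref{radius} gives
\begin{equation}\label{loss}
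\delta\leq\log(\varrho_+(t)/\varrho_-(t))\leq(1+C/\beta)\delta,\qquad0\leq t\leq3.
\end{equation}

\step{Step 3. Interior gain.} At $(x,t)=(0,1)$ we have $U_+-U_-\geq c\delta$. So $|u-U|\geq c\delta$ there for one choice $U=U_\mp$. From now on the upper signs refer to $U=U_-$ and the lower signs to $U=U_+$. We claim that
\begin{equation}\label{gain}
\pm(u-U)\geq c_d\delta\qquad\text{for }|x|\leq(1-d)\varrho_\mp(t),\quad2\leq t\leq3.
\end{equation}
Let $z\geq0$ be the absolute difference of the pressures of $u$ and $U$, and let $P$ be the pressure of $u$. Where both are positive, $z$ solves a linear equation
$$
z_t=(m-1)P\Delta z+\mathbf b\cdot\nabla z+a_0z.
$$
For $t\geq1/2$, this equation is uniformly parabolic with bounded coefficients wherever both pressures are bounded below, by the interior estimates. This is the case near the origin. It is also the case on the set where $|x|\leq(1-d/2)\varrho_\mp$ and $z\leq c_d'$, for a small $c_d'$.

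The Harnack inequality gives $z\geq c\delta$ on a fixed small ball for $5/4\leq t\leq3/2$. For suitable $C_d$, the function $\min\{e^{C_dt}z,c_d'\}$ is a supersolution of a uniformly parabolic equation with bounded coefficients throughout $|x|\leq(1-d/2)\varrho_\mp$. The weak Harnack inequality \cite[Chapter VII]{L96}, applied along a chain of cylinders, proves \eqref{gain}.

\step{Step 4. Gain at the interface.} Let $\kappa=(m-1)/2$. For $2\leq t\leq3$ set
$$
w=aU(x,\tau(t)),\qquad a=1\pm\ep,\qquad\tau(t)=t\pm\ep\big(\kappa(t-2)-Md\big).
$$
A direct computation gives
$$
\cL w-|x|^\sigma w^p=a(\tau'-a^{m-1})U_t+(a^m-a^p)|x|^\sigma U^p.
$$
Here $\tau'-a^{m-1}=\mp\kappa\ep+O(\ep^2)$ and $a^m-a^p=O(\ep)$. We choose the constants in the following order.

First take $M$ large. By the first inequality in \eqref{layer}, we then have $\pm(U-w)\geq0$ at $t=2$ in the outer region $|x|\geq(1-d)\varrho_\mp$, whenever $\ep$ is small compared with $d$.

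Next take $d$ small, with $Md\leq\kappa/2$. By the second inequality in \eqref{layer},
$$
\pm(\cL w-|x|^\sigma w^p)\leq-c\ep U_t
$$
in the outer region. For the lower signs, $w$ is thus a supersolution there. For the upper signs, $\cL w\leq0$ near the interface of $w$, and so $\cL w\leq g_k(x,w)$ for large $k$.

Finally take $\ep=c_d''\delta$ with $c_d''$ small. Since $|w-U|\leq C_d\ep$ for $|x|\leq(1-d)\varrho_\mp$, \eqref{gain} gives $\pm(u-w)\geq0$ in this inner region.

Lemma \ref{lem.comp} extends the last inequality to the outer region. At $t=3$ we obtain
$$
u(3)\geq U_-(3+\kappa\ep/2)\qquad\text{or}\qquad u(3)\leq U_+(3-\kappa\ep/2).
$$
Together with \eqref{loss}, this shows that \eqref{sand} holds at $t=3$ with $\delta$ replaced by at most $(1+C/\beta-c)\delta$. We choose $\sigma_\sharp$ so that $C/\beta\leq c/2$ for $\sigma<\sigma_\sharp$.

\step{Step 5. End of the proof.} We iterate. In each step $\delta$ is multiplied by at most $1-c/2$, and $\varrho_-$ by a factor in $[1+c,C]$. So the times of the steps tend to $T$, and $\delta\leq C\varrho_-^{-c}$ along the way. The lower solution in \eqref{sand} blows up no earlier than $u$, and the upper one no later. Hence
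$$
\varrho_-(t)\leq\xi_0(T-t)^{-\beta}\leq\varrho_+(t).
$$
Written in the variables $(y,s)$, \eqref{sand} is now the statement of Theorem \ref{th.sym}. \qed

\end{document}
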